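\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=27mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remark}{\par\medskip\refstepcounter{theorem}%
{\sc Remark \thetheorem.}}{\par\medskip}
\newenvironment{proof}{\par\smallskip{\bf Proof.}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Zp}{{\mathbb Z}_+}
\newcommand{\tBox}{\widetilde{\Box}}

\title{\bf THE $*$-PRODUCT IN THE QUANTUM DISC:\\
A PROOF BY A q-DIFFERENCE EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Fix $0<q<1$, and let $t$ be an indeterminate. It stands for the parameter
$q^{4\alpha}$ of \cite{SSV}.

This note gives a short algebraic proof of the formula of Shklyarov,
Sinel'shchikov and Vaksman for the $*$-product in the quantum disc
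\cite[theorem 8.4]{SSV}. We show that both sides of the formula change in the
same way when $t$ is replaced by $q^2t$, and that they agree at $t=0$.

Section 1 defines the $*$-product and expresses it through the undeformed
multiplication. In section 2 two commutators are computed, and this gives a
first order q-difference equation for the $*$-product (proposition
\ref{eqM}). Section 3 checks the same equation for the generating function of
the polynomials which occur in the formula (proposition \ref{eqP}). The
formula itself (theorem \ref{main}) follows in section 4, which ends with a
comparison with the earlier proof. The Appendix is a supplement on numerical
values of $t$.

Only definitions are taken from \cite{SSV,SSV1,SSV2}, and they are restated
below. The proof needs no integration, quantum group symmetry, harmonic
analysis or q-series summation theorem. We write $[a,b]=ab-ba$ and
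$(a;b)_n=\prod_{i=0}^{n-1}(1-ab^i)$.

\section{Quantization map and $*$-product}

Let $A={\rm Pol}(\C)_q$ be the unital algebra with generators $z,z^*$ and the
relation $z^*z=q^2zz^*+1-q^2$. The monomials $z^iz^{*n}$, $i,n\in\Zp$, form a
basis of $A$. Put $y=1-zz^*$. Then
\begin{equation}\label{rel}
zz^*=1-y,\qquad z^*z=1-q^2y,\qquad
z^*\varphi(y)=\varphi(q^2y)z^*,\qquad \varphi(y)z=z\varphi(q^2y)
\end{equation}
for every polynomial $\varphi$, and hence for every $\varphi\in\C[y][[t]]$.

All fractions are expanded in powers of $t$. All maps between spaces of formal
series are $\C[[t]]$-linear; such a map $V[[t]]\to W[[t]]$ is identified with
a series in ${\rm Hom}_\C(V,W)[[t]]$.

The definition in \cite[section 7]{SSV} is as follows. Take the weighted shifts
of Klimek and Lesniewski \cite{KL},
\begin{equation}\label{shifts}
\widehat z:z^l\mapsto z^{l+1},\qquad
\widehat z^{\,*}:z^l\mapsto\frac{1-q^{2l}}{1-tq^{2l}}\,z^{l-1},\qquad
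l\in\Zp
\end{equation}
(so $\widehat z^{\,*}1=0$), as elements of ${\rm End}(\C[z])[[t]]$. Define
$Q:A[[t]]\to{\rm End}(\C[z])[[t]]$ by
$Q(z^iz^{*n})=\widehat z^{\,i}\widehat z^{\,*n}$. The product
$f_1*f_2\in A[[t]]$ is defined by
\begin{equation}\label{def}
Q(f_1*f_2)=Q(f_1)\,Q(f_2).
\end{equation}

The operators can be replaced by elements of $A[[t]]$. Set
$$w_t=(1-q^2ty)^{-1}z^*,\qquad\qquad
Q_t:A[[t]]\to A[[t]],\quad Q_t(z^iz^{*n})=z^iw_t^n.$$

\begin{proposition}\label{inner}
The map $Q_t$ is bijective, and (\ref{def}) has the unique solution
\begin{equation}\label{star}
f_1*f_2=Q_t^{-1}\bigl(Q_t(f_1)\,Q_t(f_2)\bigr).
\end{equation}
In particular, $f_1*f_2\equiv f_1f_2$ modulo $t$.
\end{proposition}

\begin{proof}
Modulo $t$ the map $Q_t$ is the identity, so it is bijective. At $t=0$ the
operators (\ref{shifts}) satisfy the relation of $A$ and give a representation
$T$ of $A$. It is faithful: if $f=\sum a_{in}z^iz^{*n}$ and $n$ is the least
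index for which some $a_{in}\ne0$, then
$T(f)z^n=(q^2;q^2)_n\sum_ia_{in}z^i\ne0$. Since $T(y)z^l=q^{2l}z^l$, we have
$T(w_t)=\widehat z^{\,*}$. Thus $Q=TQ_t$ with $T$ an injective homomorphism,
and (\ref{def}) is equivalent to (\ref{star}).
\end{proof}

Writing the generators of a deformed algebra as series in the undeformed ones
is a familiar device, known as a deforming map (see, for instance, \cite{F}).

\section{q-Difference equation: the $*$-product}

Let $[n]=q^{2-2n}(1-q^{2n})/(1-q^2)=1+q^{-2}+\dots+q^{-2(n-1)}$, so that
$[0]=0$. We need two of the partial derivatives of \cite{SSV1}. On the basis of
$A$ they are
$$\frac{\partial^{(r)}}{\partial z^*}(z^iz^{*n})=[n]\,z^iz^{*(n-1)},\qquad
\frac{\partial^{(l)}}{\partial z}(z^kz^{*j})=[k]\,z^{k-1}z^{*j}.$$
The operator $\tBox$ in $A\otimes A$ is
\begin{equation}\label{box}
\tBox(f_1\otimes f_2)=q^{-2}
\Bigl(\frac{\partial^{(r)}f_1}{\partial z^*}\otimes1\Bigr)
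\bigl(1-(1+q^{-2})z^*\otimes z+q^{-2}z^{*2}\otimes z^2\bigr)
\Bigl(1\otimes\frac{\partial^{(l)}f_2}{\partial z}\Bigr).
\end{equation}
(This is the form used in \cite[section 3]{SSV2}. In \cite{SSV,SSV1} the middle
factor stands on the left, the product being that of $A^{op}\otimes A$.)

Define $M_t:(A\otimes A)[[t]]\to A[[t]]$ by $M_t(f_1\otimes f_2)=f_1*f_2$. By
(\ref{star}),
\begin{equation}\label{QM}
Q_tM_t(z^{*n}\otimes z^k)=w_t^nz^k,\qquad n,k\in\Zp.
\end{equation}
Put
$$\tau=q^2t,\qquad \kappa=\frac{(1-q^2)^2\,t}{(1-t)(1-\tau)}.$$
A subscript $\tau$ means that $\tau$ is substituted for $t$ in the corresponding
series. This substitution respects products and compositions, so (\ref{QM})
also holds for $Q_\tau$, $M_\tau$, $w_\tau$.

\begin{lemma}\label{comm}
Let $D_n=\dfrac{\tau}{1-\tau}\,[w_\tau^n,z]$. For all $n,k\in\Zp$,
\begin{align}
D_nz^*&=w_t^n-w_\tau^n,\label{a}\\
D_n[z^*,z^k]&=\kappa\,Q_tM_t\tBox(z^{*n}\otimes z^k).\label{b}
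\end{align}
\end{lemma}

\begin{proof}
Both sides of (\ref{a}) vanish if $n=0$, and both sides of (\ref{b}) vanish if
$nk=0$. Let $n,k\ge1$. The relations (\ref{rel}) give
$w_t^n=(\tau y;q^2)_n^{-1}z^{*n}$ and
$w_\tau^n=(q^2\tau y;q^2)_n^{-1}z^{*n}$. Therefore
\begin{align*}
w_t^n-w_\tau^n&=\frac{\tau(1-q^{2n})y}{(\tau y;q^2)_{n+1}}\,z^{*n},\\
[w_\tau^n,z]&=\left(\frac{1-q^{2n}y}{(q^2\tau y;q^2)_n}
-\frac{1-y}{(\tau y;q^2)_n}\right)z^{*(n-1)}
=\frac{(1-\tau)(1-q^{2n})y}{(\tau y;q^2)_{n+1}}\,z^{*(n-1)},
\end{align*}
which proves (\ref{a}).

By the last formula and (\ref{rel}), the two factors on the left of (\ref{b})
are
\begin{align*}
D_n&=\tau(1-q^2)[n]\,w_t^{n-1}\frac{y}{(\tau y;q^2)_2},\\
[z^*,z^k]&=(1-q^2y)z^{k-1}-z^{k-1}(1-y)=(1-q^2)[k]\,yz^{k-1}.
\end{align*}
By (\ref{box}) and (\ref{QM}), the right side of (\ref{b}) is
$\kappa q^{-2}[n][k]\,w_t^{n-1}Wz^{k-1}$, where
\begin{align*}
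W&=1-(1+q^{-2})w_tz+q^{-2}w_t^2z^2\\
&=1-(1+q^{-2})\frac{1-q^2y}{1-\tau y}
+q^{-2}\frac{(1-q^2y)(1-q^4y)}{(1-\tau y)(1-q^2\tau y)}
=\frac{q^4(1-t)(1-\tau)\,y^2}{(\tau y;q^2)_2}.
\end{align*}
So each side of (\ref{b}) equals
$\tau(1-q^2)^2[n][k]\,w_t^{n-1}y^2(\tau y;q^2)_2^{-1}z^{k-1}$.
\end{proof}

\begin{proposition}\label{eqM}
$M_\tau=M_t\,(1-\kappa\tBox)$.
\end{proposition}

\begin{proof}
From $Q_t(zf)=zQ_t(f)$, $Q_t(fz^*)=Q_t(f)w_t$ and (\ref{star}) we get
$$M_t(z^if_1\otimes f_2z^{*j})=z^iM_t(f_1\otimes f_2)z^{*j},$$
and the same for $M_\tau$. By (\ref{box}), $\tBox$ commutes with left
multiplication by $z\otimes1$ and with right multiplication by $1\otimes z^*$.
It is therefore enough to compare the two sides on $z^{*n}\otimes z^k$.

Consider the operator
$$R:A[[t]]\to A[[t]],\qquad R(f)=f+\frac{\tau}{1-\tau}\,[f,z]\,z^*.$$
It commutes with left multiplication by $z$, and $R(w_\tau^n)=w_t^n$ by
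(\ref{a}). Hence $RQ_\tau=Q_t$. Using (\ref{QM}) and lemma \ref{comm}, we find
\begin{align*}
Q_tM_\tau(z^{*n}\otimes z^k)&=R(w_\tau^nz^k)=w_\tau^nz^k+D_nz^kz^*\\
&=w_t^nz^k-D_n[z^*,z^k]=Q_tM_t(1-\kappa\tBox)(z^{*n}\otimes z^k).
\end{align*}
Now cancel $Q_t$.
\end{proof}

\begin{remark}
With $t=q^{4\alpha}$, the passage from $t$ to $\tau$ raises $\alpha$ by $1/2$,
and $\kappa\to1/(2\alpha(2\alpha+1))$ as $q\to1$. Proposition \ref{eqM} is thus
a q-analogue of the classical recurrence
$$B_{\alpha+1/2}=\Bigl(1-\frac{\Delta}{2\alpha(2\alpha+1)}\Bigr)B_\alpha,
\qquad\Delta=(1-|z|^2)^2\frac{\partial^2}{\partial z\,\partial\overline z},$$
for the Berezin transforms with weights $(1-|z|^2)^{2\alpha-1}$ (see \cite{AFR}
and \cite[chapter 2]{HKZ}). That recurrence is a form of Berezin's product
formula \cite{B}, and it is the source of the idea of comparing two
neighbouring weights.
\end{remark}

\section{q-Difference equation: the polynomials $p_j$}

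Let $x$ be an indeterminate and $s=(1-q^2)^2x+1+q^2$. The polynomials of
\cite[(3.3)]{SSV} are
\begin{equation}\label{pj}
p_j(x)=\sum_{k=0}^j\frac{(q^{-2j};q^2)_k}{(q^2;q^2)_k^2}\,q^{2k}\,\pi_k,\qquad
\pi_k=\prod_{i=0}^{k-1}(1-q^{2i}s+q^{4i+2}).
\end{equation}
Put $P_t(x)=(1-t)\sum_{j\in\Zp}t^jp_j(x)$.

\begin{proposition}\label{eqP}
$P_\tau(x)=P_t(x)\,(1-\kappa x)$.
\end{proposition}

\begin{proof}
Since $(q^{-2j};q^2)_k=0$ for $j<k$, we may regroup the series as
$$P_t=\sum_{k\in\Zp}c_k(t)\pi_k,\qquad
c_k(t)=\frac{(1-t)q^{2k}}{(q^2;q^2)_k^2}\sum_{j\in\Zp}(q^{-2j};q^2)_k\,t^j
\ \in\ t^k\C[[t]].$$
Here $c_0=1$. For $k\ge1$, multiply the identity
$$(q^{-2j};q^2)_k-q^{2k}(q^{-2j-2};q^2)_k=(1-q^{2k})(q^{-2j};q^2)_{k-1}$$
by $t^{j+1}$ and sum over $j\in\Zp$. The result is
\begin{equation}\label{ck}
(1-q^{2k})(t-q^{2k})\,c_k(t)=q^2t\,c_{k-1}(t),
\end{equation}
which also holds for $k=0$ if we set $c_{-1}=0$. Consequently
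\begin{equation}\label{cktau}
c_k(t)=\prod_{i=1}^k\frac{q^2t}{(1-q^{2i})(t-q^{2i})},\qquad\mbox{and so}\qquad
(1-t)\,c_k(\tau)=(q^{2k}-t)\,c_k(t).
\end{equation}

The definition of $\pi_k$ gives
$$(1-st+q^2t^2)\,\pi_k=(1-q^{-2k}t)(1-q^{2k+2}t)\,\pi_k+q^{-2k}t\,\pi_{k+1}.$$
By (\ref{ck}) and (\ref{cktau}), the coefficient of $\pi_k$ in
$(1-st+q^2t^2)P_t$ is therefore
\begin{align*}
(1-q^{-2k}t)(1-q^{2k+2}t)\,c_k(t)+q^{2-2k}t\,c_{k-1}(t)
&=(1-\tau)(q^{2k}-t)\,c_k(t)\\
&=(1-\tau)(1-t)\,c_k(\tau).
\end{align*}
Thus $(1-st+q^2t^2)P_t=(1-t)(1-\tau)P_\tau$. This is the assertion, because
$1-st+q^2t^2=(1-t)(1-\tau)(1-\kappa x)$.
\end{proof}

\begin{remark}
Koelink observed that the $p_j$ are rescaled Al-Salam--Chihara polynomials (see
\cite[section 3]{SSV2}). Proposition \ref{eqP} is equivalent to the known
generating function of those polynomials \cite[section 3.8]{KS}. We proved it
only to keep the note self-contained.
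\end{remark}

\section{Explicit formula for the $*$-product}

Let $m:A\otimes A\to A$ be the multiplication.

\begin{theorem}[{\cite[theorem 8.4]{SSV}}]\label{main}
For all $f_1,f_2\in{\rm Pol}(\C)_q$,
\begin{equation}\label{formula}
f_1*f_2=(1-t)\sum_{j\in\Zp}t^j\,m\bigl(p_j(\tBox)(f_1\otimes f_2)\bigr),
\end{equation}
where $\tBox$ is given by (\ref{box}) and $p_j$ by (\ref{pj}).
\end{theorem}

\begin{proof}
Write $E_t=M_t-mP_t(\tBox)=\sum_{l\in\Zp}t^lE^{(l)}$, with
$E^{(l)}\in{\rm Hom}_\C(A\otimes A,A)$. Proposition \ref{inner} and $p_0=1$
give $E^{(0)}=0$. Propositions \ref{eqM} and \ref{eqP} give
$$E_{q^2t}=E_t\,(1-\kappa\tBox).$$
Let $l\ge1$ and suppose that $E^{(0)}=\dots=E^{(l-1)}=0$. As $\kappa$ is
divisible by $t$, the coefficients of $t^l$ in this equation yield
$q^{2l}E^{(l)}=E^{(l)}$. Hence $E^{(l)}=0$, and $E_t=0$ by induction.
\end{proof}

\begin{remark}
In \cite{SSV} the formula comes from an expansion of a q-Berezin transform. The
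transform is built from Toeplitz operators and an invariant integral.
Covariance under $U_q\mathfrak{sl}_2$ and a cyclicity theorem reduce its
expansion on finite functions to the case of one function. That case is settled
with spherical functions and the Fourier transform in the quantum disc. Trace
class estimates then extend the expansion to bounded symbols, and a second
covariance argument identifies covariant symbols with normally ordered ones.
Section 2 above takes the place of all these steps.

The shorter account \cite{SSV2} quotes the expansion from \cite{SSV}. Shklyarov
and Zhang \cite{SZ} extend it to the quantum ball, again by covariance and
harmonic analysis; see also \cite[2.6.8]{V} for the Berezin transform in this
framework. The announcement \cite{SSV0} mentions that formulae for $*$ could be
reached by iterating the commutation relation between $\widehat z$ and
$\widehat z^{\,*}$, but does not carry this out. Our argument does not use that
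relation. Given proposition \ref{eqP}, the equation of proposition \ref{eqM} is
also a consequence of the known theorem. The contribution of this note is its
direct derivation from the definition of $*$.
\end{remark}

\section*{Appendix. Numerical values of $t$}

In \cite[theorem 3.1]{SSV2} the formula is read as an asymptotic expansion, as
$t\to0$, of the covariant symbol of a product of operators. This version also
follows, with a convergent series.

Let $f_1,f_2\in A$. For a number $t\in(0,1)$, formulae (\ref{shifts}) define
operators in $\C[z]$. The covariant symbol of $Q(f_1)Q(f_2)$ is the series
$\sum a_{in}(t)z^iz^{*n}$ for which
$Q(f_1)Q(f_2)=\sum a_{in}(t)\widehat z^{\,i}\widehat z^{\,*n}$, the equality
being that of all matrix entries.

\medskip

{\bf Proposition A.1.} {\it For every $t\in(0,1)$ the right side of
(\ref{formula}) converges, coefficientwise in the basis $\{z^iz^{*n}\}$, to the
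covariant symbol of $Q(f_1)Q(f_2)$.}

\begin{proof}
Let $b_{rl}(t)$ be the coefficient of $z^r$ in $Q(f_1)Q(f_2)z^l$. The $a_{in}$
are determined by the triangular system
$$b_{rl}(t)=\sum_{n=\max(0,\,l-r)}^{l}
\frac{(q^{2l};q^{-2})_n}{(tq^{2l};q^{-2})_n}\,a_{r-l+n,\,n}(t),\qquad
r,l\in\Zp.$$
Its coefficients and left sides are holomorphic for $|t|<1$, and the coefficient
of $a_{rl}$ has no zeros there. So each $a_{in}$ is holomorphic for $|t|<1$.
Over $\C[[t]]$ the same system has a unique solution, which by (\ref{def})
consists of the coefficients of $f_1*f_2$. By theorem \ref{main}, the
coefficient of $z^iz^{*n}$ in $\sum_jt^jm(p_j(\tBox)(f_1\otimes f_2))$ is thus
the Taylor series of $a_{in}(t)/(1-t)$. It converges to that function for
$|t|<1$.
\end{proof}

\end{document}
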